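\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
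\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\title{Zhu algebras of hypertoric vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Zhu algebra of the hypertoric vertex algebra for every weight
matrix, unimodular or not, and in every sector twisted by a torus element of finite
order. It is an explicit algebra of shift operators on a reduced variety built from
nodal cubics, and we classify its simple weight modules. Its image in the quantized
hypertoric algebra is cut out by gluing conditions. The map to that algebra is
injective if and only if the matrix is unimodular, and if and only if the $C_2$
Poisson algebra is reduced. We also compute the associated variety in all cases.
\end{abstract}

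\maketitle

\section{Introduction}

A hypertoric variety $X$ is a Hamiltonian reduction of $T^*\C^N$ by a torus $G$ whose
weights form an integer matrix $\Delta$. These varieties were studied by R.~Bielawski
and A.~S.~Dancer in \cite{BD}. For a generic stability parameter, $X$ is smooth
exactly when $\Delta$ is unimodular. Varying the level of the moment map gives a
Poisson deformation $\tX$ with coordinate ring $\C[T^*\C^N]^G$. It is quantized by the
algebra $\sD(\tX)$ of $G$-invariant differential operators on $\C^N$, whose
representations were studied by I.~Musson and M.~Van den Bergh in \cite{MV}.

In \cite{Ku}, T.~Kuwabara used BRST reduction to attach to $\tX$ a vertex algebra
$\sV=\sD^{ch}(\tX)$, the hypertoric vertex algebra. For unimodular $\Delta$, the last
result of that paper \cite[Proposition 9.7]{Ku} places the Zhu algebra $A(\sV)$ between
$\sD(\tX)$ and its invariants $\sD(\tX)^{\mathbb W}$ under a finite Weyl group. (We
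quote the first arXiv version throughout.) The same vertex algebra had appeared as a
Heisenberg commutant in work of A.~Linshaw \cite{Lin}. He proved that it is simple and
finitely generated, asked for its image in $\sD(\tX)$ \cite[Question 1.5]{Lin}, and
found generators of the image for generic actions. The basic rank one case is the
$\mathcal W_3$-algebra of central charge $-2$. Its Zhu algebra was computed by W.~Wang
\cite{W2}, and its $C_2$ Poisson algebra by T.~Arakawa and Linshaw \cite{AL}.
Recently Arakawa, A.~Ferrari and S.~M\"oller \cite{AFM} constructed, for unimodular
$\Delta$, a quasi-lisse fermionic extension of $\sV$ and determined its associated
variety; see \cite{ADS} for nonabelian groups. To our knowledge, the Zhu algebra of
$\sV$ has not been determined in general, even for unimodular $\Delta$.

In this paper we determine it for every $\Delta$. Let $C$ be the nodal cubic obtained
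from the affine line by identifying $\hf$ with $-\hf$, and let $\frk$ be the kernel of
$\Delta$ in $\C^N$. The lattice $\Lambda=\frk\cap\Z^N$ acts on the set $\frk\times C^N$
by shifts which pass through the node. Put $\varepsilon(u,h)=\hf((h,h)-(u,u))$ and
\[
 \Omega=\{\,\xi\in\frk\times C^N \mid
 \varepsilon(\mu\xi)-\varepsilon(\xi)\in\Z_{\ge0}\text{ for all }\mu\in\Lambda\,\}.
\]
We prove that $A(\sV)$ is the algebra of operators on $\bigoplus_{\xi\in\Omega}\C v_\xi$
generated by the regular functions on $\Omega$ and explicit weighted shifts
(Theorem~\ref{thm:main}). The theorem covers all the twisted Zhu algebras attached to
elements of finite order of $(\C^\times)^N$. In particular, the simple weight modules
correspond to the $\Lambda$-orbits which meet $\Omega$ (Corollary~\ref{cor:simple}).

We then compare $A(\sV)$ with $\sD(\tX)$. We describe the image by gluing conditions,
which answers Linshaw's question for torus actions, and we show that $A(\sV)$ embeds if
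and only if $\Delta$ is unimodular (Theorem~\ref{thm:compare}). In that case the $C_2$
Poisson algebra is an explicit domain, and $A(\sV)$ quantizes it. This gives an
independent proof of the upper inclusion in \cite{Ku} and shows that its hypothesis is
necessary. The lower inclusion stated there is false already for $\Delta=(1,1,1)$
(Remark~\ref{rem:counter}). For every $\Delta$ we also find the associated variety of
$\sV$ (Proposition~\ref{prop:variety}). For non-unimodular $\Delta$ we do not determine
the size of the nilradical of the $C_2$ Poisson algebra, nor whether $A(\sV)$ is a flat
deformation of that algebra.

The reduction to rank one follows \cite{W1}, \cite{Lin} and \cite{CKLR}. The shifts
reflect the fusion rules of the singlet algebra found by D.~Adamovi\'c and A.~Milas
\cite{AMi}, although we do not use those rules. We do use H.~Li's twisting operator
\cite{Li} and the power ideals of A.~Postnikov, B.~Shapiro and M.~Shapiro \cite{PSS}.

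The paper is arranged as follows. Section~\ref{sec:prelim} fixes the definitions. In
Section~\ref{sec:rank-one} we compute the Frenkel--Zhu bimodules of the charge
components of one $\beta\gamma$-system. Section~\ref{sec:C2} treats the $C_2$ Poisson
algebra of $\sV$, and Section~\ref{sec:Zhu} treats its Zhu algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{The weight matrix}

Let $\Delta$ be an $M\times N$ integer matrix, $1\le M<N$, whose maximal minors are
relatively prime. It is \emph{unimodular} if they all lie in $\{0,\pm1\}$. Let
$\frg\subset\C^N$ be its row space, the Lie algebra of $G\subset(\C^\times)^N$. Put
$\Lambda=\frg^\perp\cap\Z^N$ and $\frk=\frg^\perp$, using the standard bilinear form
$(\,,\,)$. We write $\pr$ for the projection $\C^N=\frk\oplus\frg\to\frk$.

A \emph{circuit} is a primitive vector of $\Lambda$ of minimal support. A sum
$\lambda=\sum_i\nu^i$ is \emph{conformal} if $|\lambda_k|=\sum_i|\nu^i_k|$ for all $k$.
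If $\Delta$ is unimodular, the circuits have entries in $\{0,\pm1\}$ by Cramer's rule.
Every $\lambda\in\Lambda$ is then a conformal sum of circuits, as one sees by
subtracting a circuit whose signs agree with those of $\lambda$.

Put $P_\lambda=\prod_{\lambda_k>0}x_k^{\lambda_k}\prod_{\lambda_k<0}y_k^{-\lambda_k}$.
Each of the algebras $\C[\tX]=\C[T^*\C^N]^G$ and $\sD(\tX)$ decomposes as
$\bigoplus_{\lambda\in\Lambda}P_\lambda\C[h_1,\dots,h_N]$. In the first, $h_k=x_ky_k$.
In the second, $y_k=\partial/\partial x_k$ and $h_k=x_ky_k+\hf$.

\subsection{Zhu algebras and $C_2$ Poisson algebras}\label{sec:defs}

Let $W$ be a vertex algebra graded by weights $d_a\in\hf\Z_{\ge0}$ and by charges
$\mu\in\Z^N$. The $C_2$ Poisson algebra $\Ab(W)=W/W_{(-2)}W$ is the largest quotient in
which no series $Y(a,t)b$ has positive powers of $t$. Define a bilinear map by
\[
 Z(a,b)=z^{d_a}\,Y(a,z-1)b\in W((z-1)).
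\]
For $r\in\Q$, let $\cP_r$ be the space of functions in $z^r\C[z^{\pm1},(z-1)^{-1}]$
which are bounded at $0$ and at $\infty$, expanded at $z=1$. Thus
$\cP_0=\C[(z-1)^{-1}]$, and $\cP_r=z^r(z-1)^{-1}\cP_0$ for $0<r<1$.

Fix $\theta\in\Q^N$. The twisted Zhu algebra $A_\theta(W)$ is the largest quotient of
$W$ such that
\begin{equation}\label{eq:Zhu}
 Z(a,b)\in A_\theta(W)\otimes\cP_{(\theta,\mu)}
 \qquad\text{for all $b$ and all $a$ of charge $\mu$.}
\end{equation}
Vectors of charge $\mu$ vanish in it unless $(\theta,\mu)\in\Z$. When
$(\theta,\mu)\in\Z$, the products $a*b$ and $b*a$ are the values of $Z(a,b)$ at
$z=\infty$ and $z=0$. This restates the definitions of \cite{Z}, \cite{DLM} and
\cite{DK}. The simple $A_\theta(W)$-modules are the top spaces of the simple positive
energy $W$-modules with the corresponding twist. For $\theta=0$ we get the algebra
$A(W)$ used in \cite{Ku}. For the vertex algebras below, $\theta=(\hf,\dots,\hf)$ gives
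the algebra which governs untwisted modules. Both $\Ab$ and $A_\theta$ commute with
tensoring by a vertex algebra of charge zero.

For a graded $W$-module $L$, the same conditions with $b\in L$ and $\theta=0$ define
$\Ab(L)$ and the Frenkel--Zhu bimodule $A(L)$ \cite{FZ}. The weight filtration gives a
surjection $\Ab(L)\to\Gr A(L)$. Under it, $a_{(-1)}$ and $a_{(0)}$ correspond to
multiplication by $a$ and to the commutator with $a$.

\subsection{Hypertoric vertex algebras}

Let $S$ be the $\beta\gamma$-system, generated by $x$ and $y$ of weight $\hf$ with
$x(z)y(w)\sim-1/(z-w)$. As a vector space it is the polynomial ring in
$\sx_i=x_{(-i-1)}$ and $\sy_i=y_{(-i-1)}$, $i\ge0$. The zero mode of $J=\sx_0\sy_0$
defines the charge grading $S=\bigoplus_nS_n$, with $x\in S_1$. For $n\ge0$ put
$P_n=\sx_0^n$ and $P_{-n}=\sy_0^n$. Let
$\sS=S^{\otimes N}=\bigoplus_\lambda\sS_\lambda$ and
$\sS^G=\bigoplus_{\lambda\in\Lambda}\sS_\lambda$.

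The currents $J^\eta=\sum_k\eta_kJ_k$, $\eta\in\frg$, generate a Heisenberg vertex
algebra $\mathcal H$ with the nondegenerate form $-(\,,\,)$. Let $c^\eta$ generate a
Heisenberg vertex algebra $\mathcal H'$ with the opposite form. The hypertoric vertex
algebra $\sV$ is the zeroth BRST cohomology of $\sS\otimes\mathcal H'$ with respect to
the currents $J^\eta-c^\eta$. This is the global reduction of \cite{Ku} at $\hbar=1$,
taken with polynomial coefficients as in \cite[Section 5.4]{Ku}. It makes sense for
every $\Delta$. The next lemma is standard.

\begin{lemma}\label{lem:coset}
$\sV$ is the commutant of $\mathcal H$ in $\sS$, and $\sS^G=\sV\otimes\mathcal H$.
\end{lemma}

\begin{proof}
Write $\sS=\bigoplus_{\chi\in\frg^*}\sV_\chi\otimes F_\chi$, where the $F_\chi$ are Fock
modules. The space $F_\chi\otimes\mathcal H'$ is a polynomial ring in the negative modes
of $J^\eta-c^\eta$ and of $J^\eta+c^\eta$. The positive modes of the former act as the
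constant vector fields in the latter variables. So its BRST complex is the tensor
product of a Koszul complex, a de Rham complex and the Chevalley--Eilenberg complex of
$\C_\chi$. The zeroth cohomology is $\C$ for $\chi=0$, and is zero otherwise.
\end{proof}

Note that $P_\lambda\in\sV$ for $\lambda\in\Lambda$. The inclusion $\sV\subset\sS$
induces homomorphisms
\[
 \bar\iota:\Ab(\sV)\longrightarrow\C[\tX],\qquad \iota:A(\sV)\longrightarrow\sD(\tX).
\]

\section{The $\beta\gamma$-system of rank one}\label{sec:rank-one}

In this section we regard each $S_n$ as an $S_0$-module. The automorphism
$x\mapsto y$, $y\mapsto-x$ exchanges $S_n$ and $S_{-n}$, so we may assume $n\ge0$ in
proofs. We use variables $p$, $h$ and $u=h-p$.

\subsection{The spaces $\Ab(S_n)$}

For $a\in S_n$, write the class of $e^{pJ_{(1)}}a$ in $\Ab(S)[p]=\C[x,y,p]$ as
$P_n\rb(a)$, where $\rb(a)\in\C[p,h]$ and $h=xy$. The commutator formula gives
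\begin{equation}\label{eq:twist-bar}
 e^{pJ_{(1)}}Y(a,t)b=e^{mpt}\,Y(e^{pJ_{(1)}}a,t)\,e^{pJ_{(1)}}b\qquad(a\in S_m).
\end{equation}
Hence $\rb$ factors through $\Ab(S_n)$. For $a\in S_0$ and $b\in S_n$ we have
$\rb(a_{(-1)}b)=\rb(a)\rb(b)$ and $\rb(a_{(0)}b)=n\,\partial_h\rb(a)\,\rb(b)$. Put
$E_i=\sx_i\sy_0$ and $\cE(s)=Y(x,s)y=-1/s+\sum_iE_is^i$. Then
\[
 \rb(\cE(s))=e^{ps}(h-1/s),\qquad \rb(J)=u .
\]

By \cite{W1}, $S_0$ is the tensor product of the Heisenberg vertex algebra of $J$ and
its commutant $\mathcal W$, the simple $\mathcal W_3$-algebra of central charge $-2$.
By \cite[Section 2]{AL}, $\Ab(\mathcal W)=\C[\ell,w]/(w^2-\ell^3)$, where $\ell$ and $w$
map to nonzero multiples of $h^2$ and $h^3$ in $\Ab(S)$. Therefore
\begin{equation}\label{eq:cusp}
 \rb:\Ab(S_0)\xrightarrow{\ \sim\ }\C[u,h^2,h^3].
\end{equation}

Let $n\ge1$. The operator $\pi_j=j!\,(E_j)_{(0)}$ is the derivation with
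$x\mapsto\partial^jx$ and $y\mapsto-(-\partial)^jy$. The $\pi_j$ and the $a_{(-1)}$,
$a\in S_0$, commute on $\Ab(S_n)$, because the Poisson bracket of $\Ab(S_0)$ is zero.
Induction on the number of factors $\sy_j$ shows that $\Ab(S_n)$ is generated over
$\Ab(S_0)$ by the polynomials of degree $n$ in the $\sx_i$. We can identify these with
the symmetric polynomials in $n$ variables, in such a way that $P_n=1$ and $\pi_j$ is
multiplication by the $j$-th power sum. So $\Ab(S_n)$ is a cyclic module over a
commutative algebra of operators. We regard it as a commutative algebra with unit
$P_n$. Then $\rb$ is an algebra homomorphism. It sends $\pi_1/n$ to $p$ and
$E_0+\pi_1/n$ to $h$, and we denote these two elements by $p$ and $h$ as well.

\begin{lemma}\label{lem:C2-module}
For $n\ge1$ the map $\rb:\Ab(S_n)\to\C[p,h]$ is surjective. It is injective for $n=1$.
For $n\ge2$ its kernel is spanned over $\C[u]$ by the elements $h^j\tau$,
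$0\le j\le n-2$, where $\tau$ is the class of $(2\sx_0\sx_2-\sx_1^2)\sx_0^{n-2}$.
\end{lemma}

\begin{proof}
Surjectivity is clear. Define derivations by
\[
 B_i\sx_r=\tbinom{i+r}{i}\sx_{i+r},\qquad D_i\sx_r=\tbinom{i+r+1}{i}\sx_{i+r+1}.
\]
On a polynomial $f$ in the $\sx_r$ we have $(E_i)_{(0)}f=B_if$ and
$(E_i)_{(-1)}f=\sy_0\sx_if+D_if$. Let $X(z_1,\dots,z_n)$ be the class of
$\prod_i(\sum_r\sx_rz_i^r)$, and put $\Pi(s)=\sum_j\pi_js^j/j!$. The first formula says
that $\Pi(s)X=\sum_iX(\dots,z_i+s,\dots)$. The second shows that
\begin{equation}\label{eq:sym}
 \cE(z_0)X(z_1,\dots,z_n)-\sum_{i=1}^n\frac{X(z_1,\dots,z_i+z_0,\dots,z_n)}{z_i}
 \quad\text{is symmetric in }z_0,\dots,z_n .
\end{equation}
Both statements remain true if we multiply $X$ by $e^{-p\sum z_i}$, and $\Pi(s)$ and
$\cE(s)$ by $e^{-ps}$. We do so. Let $\phi(\sx_{i_1}\cdots\sx_{i_n})$ denote the
coefficients of the new $X$, and write the new $\cE$ and $\Pi$ as $-1/s+\sum e_is^i$ and
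$n\sum\tau_is^i$. Then $e_0=h$, $\tau_0=1$, $\tau_1=0$ and
$\tau_i=\phi(\sx_i\sx_0^{n-1})$. The two statements read
\begin{gather}
 n\tau_i\,\phi(f)=\phi(B_if),\label{eq:rel1}\\
 e_i\phi(\sx_jg)-e_j\phi(\sx_ig)=\phi\bigl(D_i(\sx_jg)-D_j(\sx_ig)\bigr),\label{eq:rel2}
\end{gather}
where $\deg f=n$ and $\deg g=n-1$. Put $\tau_{i,j}=\phi(\sx_i\sx_j\sx_0^{n-2})$ and
$\tau_{j,1,1}=\phi(\sx_j\sx_1^2\sx_0^{n-3})$. From \eqref{eq:rel1} we get
\[
 (n-1)\tau_{i,j}=n\tau_i\tau_j-\tbinom{i+j}{i}\tau_{i+j},\qquad
 (n-2)\tau_{j,1,1}=-(j+1)\tau_{j+1,1}-2\tau_{j,2},
\]
where a term with coefficient zero is omitted. Taking $j=0$ and $g=\sx_0^{n-1}$ in
\eqref{eq:rel2} now gives
\[
 e_i=h\tau_i+(ni+n+i)\tau_{i+1}.
\]
So the algebra is generated by $p$, $h$ and the $\tau_i$. For $n=1$ we have $\tau_i=0$
for all $i\ge1$, and we are done.

Let $n\ge2$. Apply \eqref{eq:rel2} to the pair of indices $(j,1)$ with $g=\sx_0^{n-1}$,
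and to the pair $(1,0)$ with $g=\sx_j\sx_0^{n-2}$. Using $e_1=(2n+1)\tau_2$, we obtain
\begin{align*}
 \tau_2\tau_j&=-\hf(j-1)(j+2)\,\tau_{j+2},\\
 \tau_2\tau_j&=(j+1)h\tau_{j+1}+(j+2)\bigl(nj+\hf(j+1)\bigr)\tau_{j+2}.
\end{align*}
Put $r=-h/(n+1)$. Subtracting gives $j(j+2)\tau_{j+2}=(j+1)r\tau_{j+1}$, so
\[
 \tau_j=\frac{2(j-1)}{j!}\,r^{j-2}\tau_2\quad(j\ge2),\qquad \tau_2^2=-\hf r^2\tau_2 .
\]
The elements $n\,j!\,\tau_j$ are the power sums of $n$ variables from which their mean
has been subtracted. Hence the coefficient of $s^{n+1}$ in
$\exp(-\sum_{j\ge1}n(j-1)!\,\tau_js^j)$ vanishes. The last two relations reduce this
coefficient to a constant times $r^{n-1}\tau_2$. To find the constant, substitute $r=1$
and $\tau_2=-\hf$, which satisfy those relations. The series becomes
$(1-s)^ne^{ns/(1-s)}$, whose coefficient is $n^{n+1}/(n+1)!\ne0$. Thus
$h^{n-1}\tau_2=0$.

Finally, $\rb(\tau_2)=0$, so the kernel is the ideal generated by $\tau_2$, and
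$\tau=2\tau_2-\tau_{1,1}=\frac{2n}{n-1}\tau_2$.
\end{proof}

\subsection{Twisted modules}

The Zhu algebra $A(S)$ is the Weyl algebra $D$ with $[y,x]=1$, and the class of $J$ is
$h=xy+\hf$. Consider Li's operator
$\Theta=\exp(p\sum_{j\ge1}(-1)^{j-1}J_{(j)}/j)$. For $a\in S_n$, write the class of
$\Theta a$ in $D[p]$ as $P_n\rho(a)$ with $\rho(a)\in\C[p,h]$. Then $\rho(a)$ has degree
at most $d_a-|n|/2$, and its component of that degree is $\rb(a)$. The commutator
formula gives
\begin{equation}\label{eq:twist}
 \Theta Z(a,b)=z^{mp}Z(\Theta a,\Theta b)\qquad(a\in S_m).
\end{equation}
So $\rho$ factors through $A(S_n)$. The right and left actions of $a\in S_0$ become
multiplication by $\rho(a)(p,h)$ and by $\rho(a)(p,h+n)$.

For a $D$-module $U$ and $p\in\C$, let $U_p=U\otimes\C[\sa_j,\sbb_j\mid j\ge1]$. It is a
twisted $S$-module. We write $\cY(a,z)$ for $z^{d_a}$ times the vertex operator of $a$,
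so that
\[
 \cY(x,z)=z^{p}\Bigl(x+\sum_j(\sa_jz^j-\partial_{\sbb_j}z^{-j})\Bigr),\quad
 \cY(y,z)=z^{-p}\Bigl(y+\sum_j(\sbb_jz^j+\partial_{\sa_j}z^{-j})\Bigr).
\]
For $p=0$ this is the Ramond module with top space $U$. In general it is obtained from
that module by $\cY_p(a,z)=z^{mp}\cY_0(\Theta a,z)$, $a\in S_m$, as in \cite{Li}. By
\eqref{eq:twist}, the usual duality holds for every $p$: the matrix coefficients of
\begin{equation}\label{eq:duality}
 \cY(a,z)\cY(b,1),\qquad \cY(b,1)\cY(a,z),\qquad \cY(Z(a,b),1)
\end{equation}
are the expansions at $\infty$, $0$ and $1$ of one element of
$z^{mp}\C[z^{\pm1},(z-1)^{-1}]$.

Let $C$ be the nodal cubic with $\C[C]=\{f\in\C[h]\mid f(\hf)=f(-\hf)\}$. Let $\sigma$
be the bijection of the set $C$ given by $h\mapsto h+1$, where the node is read as
$\hf$. Thus $-\frac32\mapsto\text{node}\mapsto\frac32$. On $\Sigma=\C\times C$ define
\[
 \sigma(u,h)=(u+1,\sigma h),\qquad \varepsilon(u,h)=\hf(h^2-u^2),\qquad
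 e_\xi(m)=\varepsilon(\sigma^m\xi)-\varepsilon(\xi).
\]
Write $[p,h]$ for the point $(h-p,h)$ of $\Sigma$, so that $[p,\hf]=[p-1,-\hf]$. For
$\xi=[p,h]$ one computes
\begin{equation}\label{eq:energy}
 e_\xi(m)=\begin{cases}
  mp+|h+m|+\hf&\text{if $h\in\hf+\Z$ and $h(h+m)<0$},\\
  mp&\text{otherwise.}\end{cases}
\end{equation}
For $n\ge0$ define nonzero numbers
\begin{equation}\label{eq:c}
 c_n(\xi)=\binom nj,\qquad
 c_{-n}(\xi)=\binom n{j'}\prod_{i=0}^{n-1}\bigl(h(\sigma^{-i}\xi)-\hf\bigr).
\end{equation}
Here $j$ (resp.\ $j'$) is the integer in $[0,n]$ for which $\sigma^j\xi$ (resp.\
$\sigma^{-j'}\xi$) lies over the node, and is $0$ if there is none. In the product, the
node is read as $-\hf$.

\begin{lemma}\label{lem:modules}
For each $\sigma$-orbit $O\subset\Sigma$ there is a module
$U_p=\bigoplus_{\xi\in O}\cM_\xi$ with the following properties.
\begin{enumerate}
\item $\cM_\xi$ is graded by energies in $\varepsilon(\xi)+\Z_{\ge0}$, and its lowest
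 piece is a line $\C v_\xi$. For $a\in S_m$, the coefficient of $z^c$ in $\cY(a,z)$ maps
 $\cM_\xi$ to $\cM_{\sigma^m\xi}$ and raises the energy by $c$.
\item For $a\in S_0$ we have $\rho(a)\in\C[\Sigma]$, and the constant term of
 $\cY(a,z)$ acts on $v_\xi$ by $\rho(a)(\xi)$.
\item The coefficient of $v_{\sigma^n\xi}$ in $\cY(P_n,1)v_\xi$ is $c_n(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $x$ and $\sa_j$ charge $1$ and energies $p$ and $p+j$. Give $y$ and $\sbb_j$ charge
$-1$ and energies $-p$ and $j-p$. The $\cM_\xi$ are the charge components, and we shift
all energies by a constant. If $[p,h]\in O$ with $h\notin\hf+\Z$, take
$U=x^{h-1/2}\C[x^{\pm1}]$ and $v_{[p,h]}=x^{h-1/2}$. All the claims are then immediate.

Otherwise $O$ contains a point $[p,\hf]$. Take $U=\C[x]$ and, for $i\ge0$,
\[
 v_{[p,\,i+1/2]}=x^i,\qquad v_{[p-1,\,-i-1/2]}=(-\sbb_1)^i/i! .
\]
These are the vectors of lowest energy in each charge, and \eqref{eq:energy} gives (1).
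Renaming $x,\sa_j,\sbb_1,\sbb_{j+1}$ as $\sa_1,\sa_{j+1},y,\sbb_j$ identifies
$\C[x]_p$ with $\C[y]_{p-1}$. Each $v_\xi$ lies in the subspace $U$ for one of these
two descriptions, and the case $i=0$ lies in both. This gives (2). For (3), only the
terms $(x-\partial_{\sbb_1})^n$ and $(\partial_x+\sbb_1)^n$ contribute, and we expand
them by the binomial theorem.
\end{proof}

\subsection{Frenkel--Zhu bimodules}

By \eqref{eq:cusp}, Lemma~\ref{lem:modules}(2) and the equality
$\Gr\C[\Sigma]=\C[u,h^2,h^3]$, the map $\rho$ identifies $A(S_0)$ with $\C[\Sigma]$.
This recovers the result of \cite{W2}.

Let $\Gamma_n\subset\Sigma\times\Sigma$ be the Zariski closure of the graph of
$\sigma^n$. Then $\Gamma_0=\Sigma$. For $n>0$, $\Gamma_n$ is the disjoint union of the
\emph{plane} $\{([p,h],[p,h+n])\}$ and the $n-1$ \emph{lines}
\[
 \{([p,-j-\hf],\,[p+1,n-j+\hf])\mid p\in\C\},\qquad 0<j<n .
\]
The plane is isomorphic to $\C^2$, since $(h+n)^2-h^2$ is linear in $h$. The case $n<0$
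is symmetric. The points of $\Gamma_n$ outside the graph are the points of the plane
with $h\in\hf+\Z$ and $h(h+n)<0$. We call them \emph{crossing points}.

\begin{proposition}\label{prop:bimodule}
There is an isomorphism of bimodules $A(S_n)\simeq\C[\Gamma_n]$ with $P_n\mapsto1$, where
the right action is through the first factor of $\Sigma\times\Sigma$. On the plane the
isomorphism is given by $\rho$. The value of $a\in S_n$ at $(\xi,\sigma^n\xi)$ is
$c_n(\xi)^{-1}$ times the coefficient of $v_{\sigma^n\xi}$ in $\cY(a,1)v_\xi$.
\end{proposition}

\begin{proof}
Let $n\ge1$. The space $\Ab(S_n)$ is generated from $P_n$ by the operators $a_{(-1)}$
and $a_{(0)}$. Hence $P_n$ generates the bimodule $A(S_n)$, which is therefore a
quotient of $\C[\Sigma\times\Sigma]$. By \eqref{eq:duality} and
Lemma~\ref{lem:modules}, the matrix coefficient in the statement is a bimodule map from
$A(S_n)$ to the residue field at $(\xi,\sigma^n\xi)$, and it is nonzero on $P_n$. So we
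have a surjection
\[
 A(S_n)\longrightarrow\C[\Gamma_n]\simeq\C[p,h]\times\C[u]^{\,n-1},
\]
whose first component is $\rho$. Since $\rb$ is surjective, the $n-1$ generators of
$\ker\rb$ in Lemma~\ref{lem:C2-module} lift to generators of $\ker\rho$ over $\C[u]$.
This module maps onto a free module of rank $n-1$, so the map is injective.
\end{proof}

\subsection{Local structure}

Let $\gamma\in\Gamma_n$. A \emph{branch} of $\gamma$ is a point $b=(p_b,h_b)\in\C^2$
with $\gamma=([p_b,h_b],[p_b,h_b+n])$. A point on a line has no branch. If $n=0$ and
$\gamma$ lies over the node, it has two. All other points have one. The completed local
ring of $\Gamma_n$ at $\gamma$ is
\[
 \widehat\cO_\gamma=\C[[\,q,\ w_b\ (b\text{ a branch})\,]]\big/(w_bw_{b'}\mid b\ne b').
\]
On the component through $b$ we have $q=p-p_b$, $w_b=h-h_b$ and $w_{b'}=0$. On a line,
$q=p-p(\gamma)$.

Put $e_\gamma=e_\xi$ if $\gamma=(\xi,\sigma^n\xi)$, and put $e_\gamma(m)=mp$ at a
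crossing point. By \eqref{eq:energy}, every branch satisfies
\begin{equation}\label{eq:branch}
 e_\gamma(m)-mp_b\in\Z_{\ge0},\qquad e_\gamma(n)=np_b .
\end{equation}

\begin{lemma}\label{lem:local}
The image of $Z(P_m,P_{n-m})$ in $\widehat\cO_\gamma((z-1))$ is $z^{mq}g(z)$, where
\[
 g\in z^{e_\gamma(m)}\widehat\cO_\gamma[z^{\pm1},(z-1)^{-1}].
\]
Let $g=\sum_cg_cz^c$ be the expansion at $z=0$. Then $g_{e_\gamma(m)}$ is a unit, and
$g_{mp_b}$ divides $w_b$ for each branch $b$.
\end{lemma}

\begin{proof}
Note that $\Theta P_m=P_m$. On the plane, \eqref{eq:twist} shows that the image is
$z^{mp}$ times a polynomial in $(z-1)^{-1}$. The value of this polynomial at $z=0$ is
the element $\kappa(h)$ defined by $P_{n-m}P_m=P_n\kappa(h)$ in $D$. On a line, the
matrix coefficient in Proposition~\ref{prop:bimodule} depends on $p$ only through the
factor $z^{mp}$. This proves the first claim. If there are two branches, it holds on
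each with a common denominator, and hence in $\widehat\cO_\gamma$.

Since $yx=h+\hf$, we have $\kappa=\prod_i(h+i+\hf)$. The product is over the edges
$\{i,i+1\}$ which the path $0\to m\to n$ in $\Z$ traverses twice. So $\kappa$ has simple
zeros, and it does not vanish at a crossing point. This shows that $g_{e_\gamma(m)}$ is
a unit at crossing points. At $\gamma=(\xi,\sigma^n\xi)$, by \eqref{eq:duality} and
Lemma~\ref{lem:modules}, the value of $g_{e_\gamma(m)}$ is
$c_m(\xi)c_{n-m}(\sigma^m\xi)/c_n(\xi)\ne0$.

On the component through $b$ we have $g_{mp_b}=\kappa(h)$, which is a unit or a unit
times $w_b$. In the second case, suppose that there is another branch $b'$. Then
$mp_{b'}=e_\gamma(m)$ exceeds $mp_b$ by a positive integer, so $g_{mp_b}$ vanishes on
the other component. In every case $g_{mp_b}$ divides $w_b$.
\end{proof}

\section{The $C_2$ Poisson algebra}\label{sec:C2}

We return to rank $N$, so that $p$, $h$ and $u$ are now vectors. Put
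$R=\Ab(\sS^G)=\bigoplus_{\lambda\in\Lambda}R_\lambda$. Each $R_\lambda$ is the quotient
of the algebra $\bigotimes_k\Ab(S_{\lambda_k})$ by an ideal, because the operators
$a_{(-1)}$ and $a_{(0)}$, $a\in\sS_0$, act on $R_\lambda$. By Section~\ref{sec:rank-one},
the product $\rb$ of the rank one maps sends this algebra onto
\[
 \cQ_\lambda=\C[\,u_k,h_k^2,h_k^3\ (1\le k\le N),\ h_k\ (k\in\supp\lambda)\,].
\]
By \eqref{eq:twist-bar}, the map $a\mapsto P_\lambda\,\rb(a)|_{p\in\frg}$ is a
homomorphism $\hat\iota:R\to\C[\tX]\otimes\C[\frg]$.

For $p\in\frg$ the operator $J^p_{(1)}$ kills $\sV$. Let $u_\frg$ be the
$\frg$-component of $u$. Under $R=\Ab(\sV)\otimes\C[u_\frg]$, the map $\hat\iota$ is
$\bar\iota\otimes\mathrm{id}$, provided that we use $u_\frg$ in place of $p$ as the
coordinate on the target. Since $(\mu,u)=(\mu,h)$ for $\mu\in\Lambda$ and $p\in\frg$,
the image of $\bar\iota$ is
\begin{equation}\label{eq:R}
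 \mathcal R=\bigoplus_{\lambda\in\Lambda}P_\lambda\cdot
 \C[\,(\mu,h)\ (\mu\in\Lambda),\ h_k^2,h_k^3\ (1\le k\le N),\ h_k\ (k\in\supp\lambda)\,].
\end{equation}

\subsection{The associated variety}

\begin{proposition}\label{prop:variety}
For every $\Delta$, the kernel of $\bar\iota$ is the nilradical of $\Ab(\sV)$. The
associated variety of $\sV$ is $\operatorname{Spec}\mathcal R$, and the map
$\operatorname{Spec}\C[\tX]\to\operatorname{Spec}\mathcal R$ is its normalization. This
map is bijective but is not an isomorphism.
\end{proposition}

\begin{proof}
Let $\chi$ be a homomorphism from $R$ to a field. We show that it kills
$\ker\hat\iota$. By \eqref{eq:cusp}, $\chi$ is given on $R_0$ by evaluating $\rb$ at a
point $(p,h)$. For $\mu\in\Lambda$, the series $\chi(Y(P_\mu,t)P_{-\mu})$ is
$e^{(\mu,p)t}$ times a nonzero polynomial in $1/t$. It has no positive powers of $t$,
so $(\mu,p)=0$.

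It remains to prove that $\chi(a)=\chi(P_\lambda)\rb(a)(p,h)$ for $a\in R_\lambda$. We
may assume that all $\lambda_k\ge0$ and that $a$ is a polynomial in the variables
$\sx_r$ of the various factors, since these generate $R_\lambda$ over $R_0$. Let
$X(z)$, $z=(z_{k,i})_{1\le i\le\lambda_k}$, be the value of $\chi$ on the tensor product
of the generating series used in \eqref{eq:sym}. If $X=0$ there is nothing to prove.

As $\chi$ is multiplicative, $X(z)X(z')$ is unchanged when $z_{k,i}$ and $z'_{k,i}$ are
exchanged. Hence $X$ is a scalar multiple of a product $\prod_{k,i}g_k(z_{k,i})$. Since
$\chi$ kills derivatives, $\sum_{k,i}(g_k'/g_k)(z_{k,i})=0$. So each $g_k'/g_k$ is a
constant $q_k$, and $X=\chi(P_\lambda)\exp(\sum q_kz_{k,i})$. Now \eqref{eq:sym} says
that $e^{(p_k-q_k)s}(h_k-1/s)+1/s$ is constant. This forces $q_k=p_k$, as required.

The ring $\mathcal R$ is a domain, so the first assertion follows. The normal domain
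$\C[\tX]$ is obtained from $\mathcal R$ by adjoining the $h_k$, whose squares and cubes
lie in $\mathcal R$. It is larger than $\mathcal R$ because $\frg\ne0$.
\end{proof}

\subsection{The unimodular case}

For $T\subset\{1,\dots,N\}$ put $m_T(\mu)=|T\cap\supp\mu|$. For a subspace
$L\subset\C^N$ consider
\[
 \phi_T:\Sym(L)\longrightarrow\C[h_k\mid k\in T]/(h_k^2),\qquad
 \mu\mapsto\sum_{k\in T}\mu_kh_k .
\]
The first part of the next lemma is due to Postnikov, Shapiro and Shapiro \cite{PSS}.
We include a proof.

\begin{lemma}\label{lem:power}
The kernel of $\phi_T$ is generated by the powers $\mu^{m_T(\mu)+1}$, where $\mu$ runs
over the nonzero vectors of $L$ of minimal support. If $\Delta$ is unimodular, $L=\frk$,
and $\lambda\in\Lambda$ vanishes on $T$, then it suffices to use the circuits $\mu$ with
$\mu_k\lambda_k\ge0$ for all $k$.
\end{lemma}

\begin{proof}
Let $I_T(L)$ be the ideal generated by these powers. It lies in the kernel. We use
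induction on $|T|$. The case $T=\emptyset$ holds because the vectors of minimal support
span $L$. Let $k\in T$ and $T'=T\setminus\{k\}$. We may assume that the $k$-th
coordinate is nonzero on $L$. Let $L'$ be its kernel, and let $\partial_k$ be the
derivation $\mu\mapsto\mu_k$ of $\Sym(L)$. Then
$\phi_T(f)=\phi_{T'}(f)+h_k\phi_{T'}(\partial_kf)$.

We have $I_{T'}(L)\subset\partial_kI_T(L)$. Indeed, to integrate a multiple of
$\mu^{m_{T'}(\mu)+1}$, we treat $\mu$ as a constant if $\mu_k=0$, and we use
$\Sym(L)=\Sym(L')[\mu]$ if $\mu_k\ne0$. So if $\phi_T(f)=0$, we may subtract an element
of $I_T(L)$ and assume that $\partial_kf=0$. Then $f\in\Sym(L')$, and by induction
$f\in I_{T'}(L')\subset I_T(L)$.

For the second part, let $I'$ be the ideal generated by the smaller set of powers. It
contains $\lambda$, which is a conformal sum of circuits vanishing on $T$. Let $\mu$ be
any circuit, and write $\lambda+\mu$ as a conformal sum of circuits $\nu^i$. Since
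$|\mu_k|\le1$, we have $\nu^i_k\lambda_k\ge0$ for all $i$ and $k$. Also
$\sum_im_T(\nu^i)=m_T(\mu)$. The multinomial theorem gives
$(\lambda+\mu)^{m_T(\mu)+1}\in I'$.
\end{proof}

\begin{theorem}\label{thm:C2}
If $\Delta$ is unimodular, then $\bar\iota$ is an isomorphism from $\Ab(\sV)$ onto the
algebra $\mathcal R$ of \eqref{eq:R}.
\end{theorem}

\begin{proof}
We fix $\lambda\in\Lambda$ and prove that $\hat\iota$ is injective on $R_\lambda$.

\emph{Step 1.} Suppose that $\lambda_k\ge2$. Write $\lambda=\mu+\nu$ conformally, with
$\mu$ a circuit and $\mu_k=1$. Then $P_\mu=\sx_0F$ and $P_\nu=\sx_0F'$, where $\sx_0$
belongs to the $k$-th factor. All these vectors lie in one commutative vertex
subalgebra of $\sS$, and there
\[
 \partial(\sx_1F)\cdot\sx_0F'-\partial(\sx_0F)\cdot\sx_1F'=(2\sx_0\sx_2-\sx_1^2)FF' .
\]
The left side vanishes in $R$. So the element $\tau$ of the $k$-th factor vanishes in
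$R_\lambda$. The case $\lambda_k\le-2$ is symmetric. By Lemma~\ref{lem:C2-module},
$R_\lambda=\cQ_\lambda/\mathcal J$ for an ideal $\mathcal J$. We must show that
$\mathcal J$ contains every element of $\cQ_\lambda$ which vanishes for $p\in\frg$.

\emph{Step 2.} Let $K$ be the complement of $\supp\lambda$. For $I\subset K$ put
$T=K\setminus I$. Then
\[
 \cQ_\lambda=\bigoplus_{I\subset K}\cQ^I,\qquad
 \cQ^I=\Bigl(\prod_{k\in I}h_k^2\Bigr)\,\C[\,u,\ h_k\ (k\notin T)\,].
\]
Fix $I$. Put $\cQ^{>I}=\bigoplus_{I'\supsetneq I}\cQ^{I'}$ and
$\ell_\mu=(\mu,u)-\sum_{k\notin T}\mu_kh_k$. We claim that, for a circuit $\mu$ with all
$\mu_k\lambda_k\ge0$,
\begin{equation}\label{eq:power}
 \ell_\mu^{\,m_T(\mu)+1}\,\cQ^I\subset\mathcal J+\cQ^{>I}.
\end{equation}

The series $\rb(Y(P_\mu,t)P_{\lambda-\mu})$ is a product over $k$. The $k$-th factor is
$e^{\mu_kp_kt}(h_k-\mu_k/t)$ for $k\in K\cap\supp\mu$, and is $e^{\mu_kp_kt}$ otherwise.
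Modulo $\mathcal J$, the product has no positive powers of $t$. This remains true if we
differentiate individual factors, since this amounts to applying $\partial$ to tensor
factors of $P_\mu$. It also remains true if we multiply by elements of
$\cQ_\lambda[1/t]$ and take sums. For $\mu_k=\pm1$ we have
\begin{align*}
 (\mu_k\partial_t+u_k+\mu_k/t)\,e^{\mu_kp_kt}(h_k-\mu_k/t)&=h_k^2e^{\mu_kp_kt},\\
 (\mu_k\partial_t+u_k)\,h_k^je^{\mu_kp_kt}&=h_k^{j+1}e^{\mu_kp_kt}.
\end{align*}
We apply these operators to the factors with $k\in I\cap\supp\mu$. It follows that, for
every $g\in\cQ^I$, the series
\[
 g\,e^{(\mu,p)t}\prod_{k\in T\cap\supp\mu}(h_k-\mu_k/t)
 =g\,e^{-\ell_\mu t}\prod_{k\in T\cap\supp\mu}e^{\mu_kh_kt}(h_k-\mu_k/t)
\]
has no positive powers of $t$ modulo $\mathcal J$. Each factor in the last product is
congruent to $-\mu_k/t$ modulo $h_k^2$. Taking the coefficient of $t$ proves
\eqref{eq:power}.

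\emph{Step 3.} Let $f=\sum_If_I\in\cQ_\lambda$ vanish for $p\in\frg$, and let $I$ be
minimal with $f_I\ne0$. Through $\mu\mapsto\ell_\mu$ we identify
\[
 \C[u,\ h_k\ (k\notin T)]=\C[u_\frg,\ h_k\ (k\notin T)]\otimes\Sym(\frk).
\]
On the subspace $p\in\frg$, with coordinates $u_\frg$ and $h$, we have
$\ell_\mu=\sum_{k\in T}\mu_kh_k$. Restrict $f$ to this subspace and reduce modulo the
$h_k^2$, $k\in T$. By minimality only $f_I$ can contribute. Hence
$f_I/\prod_{k\in I}h_k^2$ lies in the ideal generated by $\ker\phi_T$. By
Lemma~\ref{lem:power} and \eqref{eq:power}, $f_I\in\mathcal J+\cQ^{>I}$. So we can
subtract an element of $\mathcal J$ which replaces $f_I$ by terms with larger index
sets. Elements of $\mathcal J$ vanish for $p\in\frg$, so we can repeat this. After
finitely many steps we reach zero.
\end{proof}

\begin{remark}
For $\Delta=(1,\dots,1)$ and $N\ge3$, $\sV$ is the simple affine vertex algebra
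$L_{-1}(\mathfrak{sl}_N)$ \cite{AP}. The closure of the minimal sheet was identified as
an associated variety at this level in \cite{ArM}. Theorem~\ref{thm:C2} shows that the
associated scheme is reduced.
\end{remark}

\section{Zhu algebras}\label{sec:Zhu}

\subsection{The structure of the Zhu algebra}

The lattice $\Lambda$ acts on the sets $\frk\times C^N\subset\C^N\times C^N=\Sigma^N$ by
$\lambda\xi=(\sigma^{\lambda_k}\xi_k)_k$. Put
\[
 \varepsilon(\xi)=\sum_k\varepsilon(\xi_k),\qquad
 e_\xi(\mu)=\varepsilon(\mu\xi)-\varepsilon(\xi),\qquad
 c_\lambda(\xi)=\prod_kc_{\lambda_k}(\xi_k),
\]
with $c_n$ as in \eqref{eq:c}. Fix $\theta\in\Q^N$, and define
\[
 \Omega=\{\,\xi\in\frk\times C^N\mid e_\xi(\mu)\in(\theta,\mu)+\Z
 \text{ and }e_\xi(\mu)\ge0\text{ for all }\mu\in\Lambda\,\}.
\]
For $\xi\in\Omega$, we have $\lambda\xi\in\Omega$ if and only if $e_\xi(\lambda)=0$. Let
$\Omega_\lambda$ be the Zariski closure of
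$\{(\xi,\lambda\xi)\mid\xi,\lambda\xi\in\Omega\}$, with its reduced structure.

\begin{theorem}\label{thm:main}
Let $\Delta$ and $\theta$ be arbitrary, and let
$A_\theta(\sV)=\bigoplus_{\lambda\in\Lambda}A_\lambda$ be the charge decomposition.
\begin{enumerate}
\item The set $\Omega$ is Zariski closed, and $A_0=\C[\Omega]$.
\item As an $A_0$-bimodule, $A_\lambda$ is generated by $P_\lambda$ and is isomorphic to
 $\C[\Omega_\lambda]$.
\item $A_\theta(\sV)$ is isomorphic to the algebra of operators on
 $\mathcal T=\bigoplus_{\xi\in\Omega}\C v_\xi$ generated by
 \[
  f\,v_\xi=f(\xi)v_\xi\quad(f\in\C[\Omega]),\qquad
  P_\lambda v_\xi=\begin{cases}c_\lambda(\xi)\,v_{\lambda\xi}&(\lambda\xi\in\Omega),\\
  0&(\lambda\xi\notin\Omega).\end{cases}
 \]
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\widehat\Omega\subset\Sigma^N$ and $\widehat\Omega_\lambda$ by the same
conditions. The functions $e_\xi$ on $\Lambda$ and the numbers $c_\lambda(\xi)$ do not
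depend on $u_\frg$. So $\widehat\Omega=\frg\times\Omega$ and
$\widehat\Omega_\lambda=\frg\times\Omega_\lambda$. By Lemma~\ref{lem:coset},
$\widehat A:=A_\theta(\sS^G)=A_\theta(\sV)\otimes\C[u_\frg]$. It therefore suffices to
prove the theorem for $\widehat A$ and $\widehat\Omega$, and then to set $u_\frg=0$.

If $(\theta,\lambda)\notin\Z$, then $\widehat A_\lambda=0$ and $\widehat\Omega_\lambda$
is empty. Otherwise $\widehat A_\lambda$ is a quotient bimodule of
$\bigotimes_kA(S_{\lambda_k})$. By Proposition~\ref{prop:bimodule},
\[
 \widehat A_\lambda=\C[\Gamma_\lambda]/\mathcal I_\lambda,\qquad
 \Gamma_\lambda=\prod_k\Gamma_{\lambda_k},
\]
for an ideal $\mathcal I_\lambda$. We show that this is the ideal of
$\widehat\Omega_\lambda$.

\emph{Step 1: construction of modules.} For $\xi\in\widehat\Omega$ consider the twisted
$\sS^G$-module $\bigoplus_{\mu\in\Lambda}\bigotimes_k\cM_{(\mu\xi)_k}$. On it, for $a$ of
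charge $\mu$, the exponents of $z$ in $\cY(a,z)$ lie in $(\theta,\mu)+\Z$. Its lowest
energy is $\varepsilon(\xi)$, and the lowest piece is spanned by the vectors
$v_{\lambda\xi}=\bigotimes_kv_{(\lambda\xi)_k}$ with $\lambda\xi\in\widehat\Omega$.

By \eqref{eq:duality}, the matrix coefficients of $\cY(Z(a,b),1)$ on the lowest piece
lie in $\cP_{(\theta,\mu)}$, and their values at $\infty$ are those of the product of
the zero modes of $a$ and $b$. So $\widehat A$ acts on the lowest piece. An element
$f\in\C[\Gamma_\lambda]$ sends $v_\xi$ to
$f(\xi,\lambda\xi)c_\lambda(\xi)v_{\lambda\xi}$ if $\lambda\xi\in\widehat\Omega$, and to
zero otherwise. Hence $\mathcal I_\lambda$ vanishes on $\widehat\Omega_\lambda$.

\emph{Step 2: linear relations.} Let $\gamma=(\gamma_k)\in\Gamma_\lambda$ be a zero of
$\mathcal I_\lambda$, with maximal ideal $\mathfrak m$. Let
$\cO=\C[\Gamma_\lambda]/(\mathcal I_\lambda+\mathfrak m^r)$ for some $r\ge1$. This is a
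nonzero local Artinian ring. Put $e_\gamma(\mu)=\sum_ke_{\gamma_k}(\mu_k)$.

Fix $\mu\in\Lambda$, and let $z^{\mu_kq_k}g_k$ be the image of
$Z(P_{\mu_k},P_{\lambda_k-\mu_k})$, as in Lemma~\ref{lem:local}. The series $Z$ is
multiplicative in tensor products, and $Z(\partial a+d_aa,b)=z\partial_zZ(a,b)$. So
\eqref{eq:Zhu} gives
\begin{equation}\label{eq:key}
 z^{(\mu,q)}\prod_kQ_k(z\partial_z)g_k\in\cO\otimes\cP_{(\theta,\mu)}
 \qquad\text{for all polynomials }Q_1,\dots,Q_N .
\end{equation}
Take all $Q_k=1$. By Lemma~\ref{lem:local}, $z^{-e_\gamma(\mu)}\prod_kg_k$ is a unit of
$\cO\otimes\C(z)$. Hence $z^{e_\gamma(\mu)-(\theta,\mu)+(\mu,q)}$ lies in
$\cO\otimes\C(z)$. Now $(\mu,q)$ is nilpotent, and $\log z$ is transcendental over
$\C(z)$. It follows that
\begin{equation}\label{eq:linear}
 e_\gamma(\mu)\in(\theta,\mu)+\Z,\qquad (\mu,q)=0\ \text{ in }\cO .
\end{equation}
For $\mu=\lambda$ the series $Z(P_\lambda,\mathbf 1)$ has no pole at $z=1$, so it is
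constant. Its value at $\gamma$ has order $e_\gamma(\lambda)$ at $z=0$. Therefore
$e_\gamma(\lambda)=0$.

\emph{Step 3: monomial relations.} Expand \eqref{eq:key} at $z=0$. No negative exponent
occurs. So for $c<0$ we have
\[
 \sum_{c_1+\dots+c_N=c}\ \prod_kQ_k(c_k)\,g_{k,c_k}=0 .
\]
The sum is finite and the $Q_k$ are arbitrary. Hence each term vanishes:
\begin{equation}\label{eq:monomial}
 \prod_kg_{k,c_k}=0\ \text{ in }\cO\qquad\text{whenever }c_1+\dots+c_N<0 .
\end{equation}

A \emph{selection} $\beta$ is a choice of at most one branch of each $\gamma_k$. Put
$w_\beta=\prod_{b\in\beta}w_b$. Let $e_\beta(\mu)$ be the sum defining $e_\gamma(\mu)$,
with $e_{\gamma_k}(\mu_k)$ replaced by $\mu_kp_b$ whenever $\beta$ contains a branch $b$
of $\gamma_k$. By \eqref{eq:branch} and Step 2, we have
$e_\beta(\mu)\in(\theta,\mu)+\Z$ and $e_\beta(\lambda)=0$, and $e_\beta$ does not
increase when $\beta$ is enlarged.

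Call $\beta$ \emph{good} if $e_\beta(\mu)\ge0$ for all $\mu\in\Lambda$. If $\beta$ is not
good, then $w_\beta=0$ in $\cO$, by \eqref{eq:monomial} and Lemma~\ref{lem:local}. Since
$\cO\ne0$, the empty selection is good. So the good selections form a simplicial
complex.

\emph{Step 4: the relations define a reduced scheme.} In the completed local ring of
$\Gamma_\lambda$ at $\gamma$, let $\mathcal K$ be the ideal generated by the linear
forms $(\mu,q)$, $\mu\in\Lambda$, and by the $w_\beta$ with $\beta$ not good. It maps to
zero in $\cO$. The quotient by $\mathcal K$ is a completed Stanley--Reisner ring with
additional free variables $q\in\frg$. Hence $\mathcal K$ is the intersection of the
prime ideals
\[
 \mathfrak p_\beta=\bigl((\mu,q)\ (\mu\in\Lambda),\ w_b\ (b\notin\beta)\bigr),
\]
where $\beta$ runs over the maximal good selections.

The ideal $\mathfrak p_\beta$ defines the germ of the family of points of
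$\Gamma_\lambda$ with parameters $q\in\frg$ and $w_b\in\C$, $b\in\beta$. If $\gamma_k$ is
a crossing point, or if its $h$-coordinate is not in $\hf+\Z$, then adding its branch
does not change $e_\beta$. By maximality, $\beta$ contains all such branches. So the
points of the family with $h_b+w_b\notin\hf+\Z$ for all $b\in\beta$ have the form
$(\xi,\lambda\xi)$, and \eqref{eq:energy} gives
\[
 e_\xi(\mu)=e_\beta(\mu)+(\mu,q)=e_\beta(\mu)\qquad(\mu\in\Lambda).
\]
Thus $\xi$ and $\lambda\xi$ lie in $\widehat\Omega$. These points are dense in the
family, so the family lies in $\widehat\Omega_\lambda$.

Consequently, a function which vanishes on $\widehat\Omega_\lambda$ lies in
$\mathcal K$, and hence in $\mathcal I_\lambda+\mathfrak m^r$. This holds for all
$\gamma$ and $r$. By Krull's intersection theorem the function lies in
$\mathcal I_\lambda$, which proves (2).

For $\lambda=0$, Steps 2 and 3 show that every zero of $\mathcal I_0$ lies in
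$\widehat\Omega$. This proves (1). By (2) and Step 1, each $\widehat A_\lambda$ acts
faithfully on $\bigoplus_{\xi\in\widehat\Omega}\C v_\xi$. Different $\lambda$ shift $u$
by different amounts, so (3) follows.
\end{proof}

A \emph{weight module} is a module on which the elements $J^\mu$, $\mu\in\Lambda$, act
diagonalizably.

\begin{corollary}\label{cor:simple}
The simple weight modules of $A_\theta(\sV)$ are the modules
$\bigoplus_{\xi\in O\cap\Omega}\C v_\xi$, where $O$ runs over the $\Lambda$-orbits which
meet $\Omega$. They are pairwise non-isomorphic, and their annihilators have zero
intersection.
\end{corollary}

\begin{proof}
These modules are simple because $c_\lambda(\xi)\ne0$. They have disjoint supports in
$\Omega$, and their sum $\mathcal T$ is faithful. The component $A_\lambda$ shifts
weights by $\lambda$. So a nonzero weight space of a simple weight module is a simple
$A_0$-module $\C_\xi$, $\xi\in\Omega$. The induced module
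$A_\theta(\sV)\otimes_{A_0}\C_\xi$ is generated by a one-dimensional weight space, and
therefore has only one simple quotient.
\end{proof}

\subsection{Comparison with the quantized hypertoric algebra}

From now on $\theta=0$. Let $\mathcal A_\lambda$ be the algebra of polynomials
$f\in\C[h_1,\dots,h_N]$ which satisfy the gluing conditions
\begin{equation}\label{eq:glue}
 f(h+\hf\eta)=f(h-\hf\eta)
\end{equation}
for all $\eta\in\frg\cap\{0,\pm1\}^N$ with $\supp\eta\cap\supp\lambda=\emptyset$ and all
$h$ which vanish on $\supp\eta$.

\begin{theorem}\label{thm:compare}
For every $\Delta$, the image of $\iota:A(\sV)\to\sD(\tX)$ is
$\bigoplus_{\lambda\in\Lambda}P_\lambda\mathcal A_\lambda$. Moreover, the following
conditions are equivalent.
\begin{enumerate}
\item $\Delta$ is unimodular.
\item $\Ab(\sV)$ is reduced.
\item $\iota$ is injective.
\item $A(\sV)$ has no zero divisors.
\end{enumerate}
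If they hold, then $A(\sV)\simeq\bigoplus_\lambda P_\lambda\mathcal A_\lambda$ and
$\Gr A(\sV)\simeq\Ab(\sV)\simeq\mathcal R$.
\end{theorem}

\begin{proof}
The map $\iota$ is given by $\rho$ at $p=0$, so on $A_0$ it is
$f\mapsto f(\pr h,h)$. By Theorem~\ref{thm:main}(2), the image of $A_\lambda$ is
$P_\lambda\mathcal A'_\lambda$, where $\mathcal A'_\lambda$ is generated by the forms
$(\mu,h)$, $\mu\in\Lambda$, and by $f(h_k)$ and $f(h_k+\lambda_k)$, $f\in\C[C]$. It
contains $h_k$ if $\lambda_k\ne0$. Clearly
$\mathcal A'_\lambda\subset\mathcal A_\lambda$.

For the converse, let $K$ be the complement of $\supp\lambda$. For $T\subset K$ put
$L_T=\{h\mid h_k=\pm\hf\text{ for }k\in T\}$ and
$\delta_T=\prod_{k\in K\setminus T}(h_k^2-\frac14)$. Suppose that
$f\in\mathcal A_\lambda$ vanishes on all $L_T$ with $|T|>j$, which is vacuous for
$j=|K|$. Let $|T|=j$. On $L_T$ we have $f=\delta_TF$, where $F$ is a polynomial in the
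$h_k$, $k\notin T$, whose coefficients are functions on $\{\pm\hf\}^T$.

By \eqref{eq:glue}, these coefficients agree at any two points which are not separated
by the forms $\sum_{k\in T}\mu_kh_k$, $\mu\in\Lambda$. So they are polynomials in those
forms. Hence $f$ agrees on $L_T$ with an element of
\[
 \delta_T\,\C[\,(\mu,h)\ (\mu\in\Lambda),\ h_k\ (k\notin T)\,]\subset\mathcal A'_\lambda .
\]
This element vanishes on $L_{T'}$ whenever $T'\not\subset T$. Subtracting these elements
for all $T$ of size $j$, we make $f$ vanish on all $L_T$ with $|T|\ge j$. Descending to
$j=0$ gives $f\in\mathcal A'_\lambda$.

Theorem~\ref{thm:C2} gives (1)$\Rightarrow$(2). If (2) holds, then $\bar\iota$ is
injective by Proposition~\ref{prop:variety}. It factors as
$\Ab(\sV)\twoheadrightarrow\Gr A(\sV)\to\Gr\sD(\tX)$. So the first map is an isomorphism
and $\iota$ is injective. This gives (3) and the last assertion. The implication
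(3)$\Rightarrow$(4) is clear.

Finally, suppose that $\Delta$ is not unimodular. We show that $\Omega$ is reducible, so
that $A_0=\C[\Omega]$ has zero divisors. By \eqref{eq:energy}, $\Omega$ contains the
closed irreducible set $\Omega'=\{(\pr h,h)\mid h\in\C^N\}$ of dimension $N$. The fibres
of $\Omega\to C^N$ are countable, so $\dim\Omega=N$. It suffices to find a point of
$\Omega$ outside $\Omega'$.

Choose a maximal minor of absolute value $d>1$, and let $B$ be the set of the remaining
columns. Since $\Delta:\Z^N\to\Z^M$ is surjective, $\Lambda$ projects onto a sublattice
of index $d$ in $\Z^B$. So there is a nonzero $p\in[0,1)^N$, supported on $B$, with
$(p,\Lambda)\subset\Z$. Put $\xi_k=[p_k,\hf]$ for $k\in B$ and $\xi_k=[0,0]$ otherwise.
By \eqref{eq:energy},
\[
 e_\xi(\mu)=\sum_{k\in B}\max\bigl(p_k\mu_k,\,(p_k-1)\mu_k\bigr)\in\Z_{\ge0}
 \qquad(\mu\in\Lambda).
\]
Replacing $u$ by $\pr u$, we get a point of $\Omega$. If it lay in $\Omega'$, then
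$p-\eta$ would lie in $\frg$ for some $\eta\in\{0,1\}^N$ supported on $B$. A vector of
$\frg$ supported on $B$ is zero. This is impossible, because $p$ is not integral.
\end{proof}

\begin{remark}\label{rem:counter}
Let $\Delta=(1,1,1)$. The group $\mathbb W$ of \cite[Section 9.3]{Ku} consists of the
signed permutations which fix $\Lambda$ pointwise, and here it is trivial. So
\cite[Proposition 9.7]{Ku} would give $A(\sV)=\sD(\tX)$. However, the element
$c=h_1+h_2+h_3$ violates \eqref{eq:glue} for $\eta=(1,1,1)$. The centre of $\sD(\tX)$ is
$\C[c]$, whereas by Theorem~\ref{thm:compare} the centre of $A(\sV)$ is
$\{f(c)\mid f(\frac32)=f(-\frac32)\}$, the coordinate ring of a nodal curve. The two
algebras are therefore not even abstractly isomorphic.
\end{remark}

\end{document}
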